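\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{Quantum superintegrable systems on closed surfaces and the rigidity of the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many metrics on the sphere have a superintegrable geodesic flow, with polynomial integrals of arbitrarily high degree. It is shown that this abundance disappears in quantum mechanics. If the Laplace operator of a closed real analytic surface is superintegrable, with integrals of any order, then the surface is a round sphere or a round projective plane. The same conclusion holds for $-\hbar^2\Delta+V$ with $V$ independent of $\hbar$, and then $V$ is constant. Neither separation of variables nor a Killing vector is assumed. Arbitrary quantum corrections of the potential are also excluded, provided that two of the integrals distinguish the complex null geodesics. In particular, some two dimensional classical superintegrable systems with cubic integrals have no quantum counterpart.
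\end{abstract}

\noindent Running title: Rigidity of quantum superintegrable surfaces

\section{Introduction}

A mechanical system with two degrees of freedom is superintegrable if it has, besides the energy, two more independent integrals which are polynomial in the momenta. In quantum mechanics the integrals are differential operators commuting with the Hamiltonian. The Kepler problem, the oscillator and the free motion on the round sphere are the standard examples; see the review \cite{MPW}. For quadratic integrals, Daskaloyannis \cite{Das} described the Poisson algebra which they generate and its associative deformation, and he obtained the energy levels from finite dimensional representations. His point of departure is that a classical superintegrable system has a quantum counterpart, possibly with corrections of order $\hbar^2$ \cite{HG,Hie}. He left open the mechanism of this correspondence and the study of curved spaces.

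On closed surfaces, where the whole spectrum is discrete, the classical theory is rich. Only the sphere and the projective plane can occur \cite{Kol}. Matveev and Shevchishin \cite{MS} found superintegrable metrics of nonconstant curvature on the sphere, with a linear and a cubic integral. These metrics were made explicit in \cite{VDS,DMPS}, and Valent \cite{Val20} constructed such metrics for all higher odd degrees. The problem of quantizing these systems was posed in \cite{VDS} and again in \cite{Val17}. A related rigidity question, in which the multiplicities of the eigenvalues are prescribed, was studied by Zelditch \cite{Zel}.

In this paper we show that the round sphere is rigid under quantization. Throughout, $M$ is a closed connected surface with a Riemannian metric $g$ and a real potential $V$. The metric, the potential and the complex coefficients of all operators are real analytic. The Hamiltonian
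\[
H=-\hbar^2\Delta+V
\]
is called {\em superintegrable} if it commutes with two differential operators $A$, $B$ such that the monomials $A^iB^jH^k$ are linearly independent. This holds, for example, if the three principal symbols are functionally independent. No bound is placed on the orders.

\begin{theorem}\label{T1}
The Laplace operator of $M$ is superintegrable if and only if $g$ has constant positive curvature.
\end{theorem}

\begin{theorem}\label{T2}
Let $V$ be independent of $\hbar$. Suppose that $H$ has integrals $A$, $B$ depending polynomially on $\hbar$, and that the monomials $A^iB^jH^k$ are linearly independent over $\mathbb C[\hbar]$. Then $g$ has constant positive curvature and $V$ is constant.
\end{theorem}

Correction terms are allowed by fixing $\hbar$ and leaving $V$ arbitrary. Two integrals of the same order will be called a {\em primitive pair} if the ratio of their principal symbols is a one-to-one function on each of the two families of complex null geodesics. The precise definition is in section \ref{sec:classical}.

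\begin{theorem}\label{T3}
Let $M$ be the sphere, let $\hbar$ be fixed and let $V$ be arbitrary. If $H$ has a primitive pair of integrals, then $g$ has constant curvature and $V$ is constant.
\end{theorem}

The remaining case, an $\hbar$-dependent potential without a primitive pair, is not settled here.

Several ingredients have antecedents. The use of the extreme coefficients of an integral goes back to Birkhoff and Kolokoltsov \cite{Kol}. Reflection symmetry forced by an inverse square singularity was studied, for operators in flat space, by Taniguchi \cite{Tan}. The last step of section \ref{sec:pole} is a variant of the determination of an asymptotically hyperbolic metric at its boundary from the scattering map \cite{GGSU}. Theorem \ref{T2} is deduced from Theorem \ref{T1} by coupling constant metamorphosis \cite{KMP}.

The plan of the paper is the following. Section \ref{sec:classical} collects the facts on classical integrals, and section \ref{sec:example} gives a family of examples. In section \ref{sec:pole} it is shown that a double pole of a classical superintegrable metric is a mirror of symmetry. In section \ref{sec:linear} the quantum integrals are shown to impose linear differential equations on the metric. These are used in section \ref{sec:continuation} to continue the metric to the complexified sphere. Theorems \ref{T1} and \ref{T2} are proved in section \ref{sec:without}, and Theorem \ref{T3} in section \ref{sec:with}. Section \ref{sec:discussion} contains a discussion.

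\section{Classical integrals on closed surfaces}\label{sec:classical}

All our data lift to the oriented double cover, so we assume that $M$ is oriented. In a conformal coordinate $z$, with $w=\bar z$, we write
\[
g=4\lambda\,dz\,dw,\qquad \Delta=\lambda^{-1}\partial_z\partial_w .
\]
We often treat $z$ and $w$ as independent complex variables. The null geodesics are then the {\em null lines} $z=\mathrm{const}$ and $w=\mathrm{const}$.

Let $p$, $q$ be the momenta conjugate to $z$, $w$. A Killing tensor of degree $N$ is a homogeneous polynomial
\[
K=a\,p^N+\dots+b\,q^N
\]
which Poisson commutes with $pq/\lambda$. The principal symbol of a quantum integral is a Killing tensor. The terms $p^{N+1}$ and $q^{N+1}$ of the bracket show that $a=a(z)$ and $b=b(w)$. Thus $a$ is a holomorphic section of the $N$-th power of the tangent bundle, and $b$ is an antiholomorphic one. We call $(a,b)$ the {\em null symbol}. For two null symbols of the same degree we put
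\begin{equation}\label{delta}
\delta(z,w)=a_1(z)b_2(w)-a_2(z)b_1(w).
\end{equation}
On the sphere, two integrals of the same order form a {\em primitive pair} if $a_1/a_2$ and $b_1/b_2$ are rational functions of degree one.

We shall use the following observation twice.
\begin{itemize}
\item[($*$)] If a space $S$ of such pairs $(a,b)$ is invariant under $(a,b)\mapsto(\bar b,\bar a)$ and $\dim S\ge2$, then $S$ contains two elements with $\delta\not\equiv0$.
\end{itemize}
Indeed, by the invariance $S$ contains an element with $a_1b_1\not\equiv0$. If $\delta\equiv0$ for a second element, then $a_2/a_1=b_2/b_1$ depends neither on $w$ nor on $z$, and the two elements are proportional.

Let $d_N$ be the dimension of the space of quantum integrals of order at most $N$. Superintegrability gives $d_N\ge cN^3$ for large $N$, with $c>0$. We only need the weaker property
\begin{equation}\label{growth}
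d_N\ne O(N^2).
\end{equation}
A Killing tensor with zero null symbol is $pq/\lambda$ times a Killing tensor. If the dimensions of the spaces of null symbols were bounded, the Killing tensors of degree $N$ would therefore span a space of dimension $O(N)$, contradicting (\ref{growth}). On a surface of positive genus these dimensions are at most two. Together with ($*$) this gives:

\begin{prop}\label{P1}
If (\ref{growth}) holds, then $M$ is the sphere and $g$ has two Killing tensors of the same degree with $\delta\not\equiv0$.
\end{prop}

We also recall that the Killing equation is of finite type \cite{Wolf}. The derivatives of order $N+1$ of a Killing tensor of degree $N$ are linear combinations of its lower derivatives, with coefficients polynomial in the metric, its inverse and their derivatives. Hence a Killing tensor continues analytically along every path on which the metric is holomorphic and nondegenerate.

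\section{Classical superintegrable systems on the sphere}\label{sec:example}

For later use we write down a family of metrics of the type found in \cite{MS,VDS,DMPS}. Take $k_1,k_2>1$ with $k_1\neq k_2$, and put
\begin{equation}\label{zoll}
g=\frac{(1+h)^2}{1-u^2}\,du^2+(1-u^2)\,d\phi^2,\qquad
h=\frac{k_1u}{v_1}-\frac{k_2u}{v_2},\qquad v_j=\sqrt{u^2+k_j^2-1},
\end{equation}
where $-1\le u\le1$. The function $h$ is odd and nonzero, with $|h|<1$ and $h(\pm1)=0$. So $g$ is an analytic metric of nonconstant curvature on the sphere \cite[Ch.~4]{Besse}.

Let $m=p_\phi$ and $P=(1-u^2)p_u/(1+h)$. Put $k_0=1$, $v_0=u$ and $Z_j=k_jP+imv_j$. Along a unit speed geodesic we have
\[
P^2=1-u^2-m^2,\qquad \dot u=\frac{P}{1+h},\qquad \dot\phi=\frac{m}{1-u^2}.
\]
It follows that
\[
|Z_j|^2=(k_j^2-m^2)(1-u^2),\qquad
\frac{d}{dt}\arg Z_j=\frac{k_ju}{v_j}\,\frac{\dot\phi}{1+h}.
\]
Therefore
\begin{equation}\label{cubic}
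K=e^{-i\phi}(1-u^2)^{-3/2}Z_0Z_1\bar Z_2
\end{equation}
is a cubic integral. It extends over the poles by the continuation property above.

The null covectors are $P=\pm im$. On them $K/m^3$ is $e^{-i\phi}$ times a nonzero function of $u$. Being meromorphic in $z=r(u)e^{i\phi}$ on one family and in $w$ on the other, it is a nonzero multiple of $1/z$ and of $w$ respectively. Hence any two quantum integrals with principal symbols $K$ and $m^3$ would form a primitive pair.

\section{Classical integrals near a double pole}\label{sec:pole}

In this section we work locally, with complex coordinates $z=y+ix$ and $w=y-ix$. Let
\begin{equation}\label{ah}
g=e^{2\varphi}\,\frac{dx^2+dy^2}{x^2},\qquad
e^{2\varphi}=1+x\sum_{k=0}^{r}f_k(x,y)\log^kx,
\end{equation}
with $f_k$ holomorphic at the origin. Suppose that, in sectors around $x=0$, the metric has two Killing tensors $K_1$, $K_2$ of degree $N$, whose null symbols are holomorphic at the origin and satisfy $\delta\not\equiv0$. We shall show that $e^{2\varphi}$ is single valued and even in $x$.

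\subsection{The scattering map}

Write the unit covectors as $(p_x,p_y)=x^{-1}e^{\varphi}(\cos\theta,\sin\theta)$ and put $x=\rho\sin\theta$. With $\theta$ as independent variable, the geodesic equations become
\begin{equation}\label{geo}
\frac{d\log\rho}{d\theta}=-\frac{\omega\cot\theta}{1+\omega},\qquad
\frac{dy}{d\theta}=\frac{\rho\sin\theta}{1+\omega},\qquad
\omega=\rho\,\varphi_y\cos\theta-x\,\varphi_x .
\end{equation}
We take $\theta\in[0,\pi]$ real, $|\rho|$ small and $\arg\rho$ bounded. Then $\omega$ and its derivatives in $y$ and $\log\rho$ are $O(|\rho\sin\theta|^{1/2})$, so the right hand sides are integrable in $\theta$. By Picard iteration, data $(y_0,\rho_0)$ at $\theta=0$ determine a solution on $[0,\pi]$. It is holomorphic in $(y_0,\log\rho_0)$ and satisfies $\rho/\rho_0\to1$ and $y-y_0=O(\rho_0)$ as $\rho_0\to0$. The same holds with data at $\theta=\pi$. The {\em scattering map} $\mathcal S$ sends the data at $0$ to the data at $\pi$.

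\subsection{The integrals determine the scattering map}

On unit covectors a Killing tensor has the form
\[
K=\sum_{j=0}^N k_j(x,y)\cos^{N-j}\theta\,\sin^j\theta .
\]
Let $K^+(y,\rho)$ and $K^-(y,\rho)$ be its values on the solutions with data $(y,\rho)$ at $0$ and at $\pi$ respectively. These are the limits of $K(\rho\sin\theta,y,\theta)$ as $\theta\to0$ and $\theta\to\pi$, locally uniformly in $y$.

Let $x\to0$ along a ray, and take $N+1$ different values of $\rho$ on the same ray. We have
\[
K=\cos^N\theta\sum_j x^jk_j\,(\tan\theta/x)^j,\qquad \tan\theta/x\to1/\rho\quad(\theta\to0).
\]
Inverting a Vandermonde matrix shows that $x^jk_j$ has a limit $\kappa_j(y)$. Hence
\begin{equation}\label{Kpm}
K^+=\sum_j\kappa_j(y)\rho^{-j},\qquad K^-=\sum_j(-1)^{N-j}\kappa_j(y)\rho^{-j}.
\end{equation}
Since $K^+$ is holomorphic in $\log\rho$, the functions $\kappa_j$ do not depend on the ray.

As a polynomial in the momenta, $K$ tends to $\kappa_N(y)p_y^N$ when $x\to0$. Since $p_y=p+q$, this gives $a=b=\kappa_N$. As $\delta\not\equiv0$, the ratio $a_1/a_2$ is not constant. So, near $\rho=0$ and a generic value of $y$, the functions
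\[
K_1^-/K_2^-\qquad\text{and}\qquad \rho\,(\rho^NK_2^-)^{-1/N}
\]
are holomorphic coordinates. The equations $K_i^-\circ\mathcal S=K_i^+$ and the condition $\rho/\rho_0\to1$ therefore determine $\mathcal S$ uniquely.

Now put $\varphi^*(x,y)=\varphi(e^{i\pi}x,y)$. The corresponding metric is again of the form (\ref{ah}). It has the reflected Killing tensors, with coefficients $k_j^*(x,y)=(-1)^jk_j(e^{i\pi}x,y)$. These have the same limits $\kappa_j$. Consequently the two metrics have the same scattering map.

\subsection{The scattering map determines the metric}

Suppose that $\varphi^*\ne\varphi$, and let $f(y)x^n\log^kx$, with $n\ge1$, be the leading term of $\varphi^*-\varphi$. Choose a generic $y_0$ with $f(y_0)\ne0$. Let $\rho_0\to0$ through positive values, and put $\Lambda=f(y_0)\rho_0^n\log^k\rho_0$. Near the solution with data $(y_0,\rho_0)$ we have
\[
\omega^*-\omega=-n\Lambda\left(\sin^n\theta+o(1)\sin^{1/2}\theta\right).
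\]
The derivatives of the first right hand side of (\ref{geo}) with respect to $\log\rho$ and $y$ are $o(1)$ in $L^1(0,\pi)$. Those of the second are $\rho_0(\sin\theta+o(1))$ and $o(\rho_0)$. Subtracting the two systems and applying Gronwall's inequality, we find first
\[
\log(\rho^*/\rho)=\Lambda\,(\sin^n\theta+o(1)),
\]
and then
\[
y^*(\pi)-y(\pi)=\rho_0\Lambda\left((n+1)\int_0^\pi\sin^{n+1}\theta\,d\theta+o(1)\right)\ne0 .
\]
This contradicts the equality of the scattering maps. We have proved:

\begin{prop}\label{P2}
Under the assumptions of this section, $x^2g$ is holomorphic at $x=0$, and $g$ is invariant under the exchange $z\leftrightarrow w$.
\end{prop}

\section{Linear equations for the quantum systems}\label{sec:linear}

From here until section \ref{sec:Laplace} the Hamiltonian is $-\Delta$ and (\ref{growth}) is assumed, so $M$ is the sphere. Put $D=\partial_z\partial_w$. Let $A^*$ be the transpose of $A$ for the measure $dz\,dw$, and let $A^t=\lambda^{-1}A^*\lambda$ be its transpose for the Riemannian area. The space of integrals is invariant under $A\mapsto A^t$ and under complex conjugation. It is therefore spanned by integrals with $A^t=\epsilon A$, $\epsilon=\pm1$. Let $A$ be one of them.

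There is a unique decomposition, independent of the conformal coordinate,
\[
A=c+X+Y+B\Delta,\qquad X=\sum_{j\ge1}x_j\partial_z^j,\qquad Y=\sum_{j\ge1}y_j\partial_w^j .
\]
The function $c=A1$ is harmonic, hence constant, and we subtract it. For every local holomorphic $f$ the function $Af=Xf$ is harmonic. This means that $\partial_z\circ\sum(\partial_wx_j)\partial_z^j=0$, so the $x_j$ are holomorphic. Likewise the $y_j$ depend only on $w$.

Write
\[
X=X_0\partial_z,\quad Y=Y_0\partial_w,\qquad \tilde X=\partial_zX_0,\quad \tilde Y=\partial_wY_0 .
\]
Then $DX=\tilde XD$ and $DY=\tilde YD$. The equation $[A,\Delta]=0$ reads $DA=\lambda A\lambda^{-1}D$. Cancelling $D$ on the right, we get
\begin{equation}\label{conj}
\lambda A\lambda^{-1}=\tilde X+\tilde Y+DB\lambda^{-1}.
\end{equation}

The left hand side is $\epsilon A^*$. Transposing (\ref{conj}) and using the uniqueness of the decomposition gives $\tilde X^*=\epsilon X$ and $\tilde Y^*=\epsilon Y$. Equivalently, $X_0^*=-\epsilon X_0$ and $Y_0^*=-\epsilon Y_0$. If $N\ge1$ is the larger of the orders of $X$ and $Y$, it follows that $\epsilon=(-1)^N$ and
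\begin{equation}\label{sub}
\tilde X=a\,\partial_z^N+\tfrac{N+1}2\,a'\partial_z^{N-1}+\dots,\qquad
\tilde Y=b\,\partial_w^N+\tfrac{N+1}2\,b'\partial_w^{N-1}+\dots .
\end{equation}

Next apply (\ref{conj}) to $\lambda f$, with $f$ holomorphic:
\[
\lambda Xf-\tilde X(\lambda f)-(\tilde Y\lambda)f=\partial_z(\partial_wBf).
\]
This is an identity between ordinary differential operators in $z$ acting on $f$, with $w$ as a parameter. The transpose of the right hand side annihilates $1$. Since $\tilde X^*1=0$ and $X^*=\epsilon\tilde X$, we obtain
\begin{equation}\label{lin}
\tilde X\lambda=(-1)^N\tilde Y\lambda .
\end{equation}

It remains to count these equations. The integrals with $X=Y=0$ are the operators $c+B\Delta$, where $B$ is an integral. So the integrals of order at most $n$ give a space of pairs $(X,Y)$ of dimension $d_n-d_{n-2}-1$, and this is not $O(n)$. Hence, for some $N$, the leading coefficients $(a,b)$ in (\ref{sub}) span a space of dimension at least two. By ($*$) we conclude:

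\begin{prop}\label{P3}
The function $\lambda$ satisfies two linear equations (\ref{lin}) of the same order $N$, whose leading coefficients have $\delta\not\equiv0$. The operators $\tilde X_i$ and $\tilde Y_i$ are holomorphic on the whole $z$-sphere and $w$-sphere respectively.
\end{prop}

\section{Analytic continuation of the metric}\label{sec:continuation}

Let $Q=\mathbb{CP}^1\times\mathbb{CP}^1$, with coordinates $(z,w)$. The form $\lambda\,dz\wedge dw$ is holomorphic in a neighbourhood of the real sphere $w=\bar z$. Let $Z\subset Q$ be the algebraic curve $\delta=0$ given by Proposition \ref{P3}. Its components which are not null lines will be called {\em walls}.

The two equations can be solved for $\delta\,\partial_z^N\lambda$ and $\delta\,\partial_w^N\lambda$ in terms of lower derivatives. Every derivative of order $2N-1$ contains $\partial_z^N$ or $\partial_w^N$. Hence the vector $U$ of all derivatives of $\lambda$ of order at most $2N-2$ satisfies, in each chart, a linear system
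\begin{equation}\label{pfaff}
\delta\,dU=\Omega\,U
\end{equation}
with $\Omega$ holomorphic. So $\lambda$ continues along all paths in $Q\setminus Z$, and its branches at a point span a finite dimensional space.

\subsection{The singularities on the walls}\label{sec:walls}

If there is a wall, then $\delta=a_2b_2\,(a_1/a_2-b_1/b_2)$ with both ratios nonconstant. So $\delta$ vanishes to first order at a generic point of the wall. Near such a point, change the coordinate $w$ so that the wall is $z=w$, and put $t=z-w$ and $s=(z+w)/2$. By (\ref{pfaff}) each branch grows at most like a power of $1/|t|$. Decomposing under the local monodromy, we see that it is a finite sum of terms
\begin{equation}\label{nilsson}
t^\alpha\log^kt\;f(t,s),\qquad f\ \text{holomorphic}.
\end{equation}

We find the exponents by a calculation which will be needed again in section \ref{sec:with}. Let $\nu=\pm1$. Let a function of the form (\ref{nilsson}) be annihilated by two operators
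\begin{equation}\label{ops}
a_i\partial_z^N+\tfrac{N+\nu}2a_i'\partial_z^{N-1}
-(-1)^N\left(b_i\partial_w^N+\tfrac{N+\nu}2b_i'\partial_w^{N-1}\right)+\dots
\end{equation}
with $\delta\not\equiv0$. The dots stand for terms of order at most $N-2$ in $\partial_z$, $\partial_w$, which may involve other variables and derivatives with respect to them. At present $\nu=1$.

Expand in powers of $t$. Let $\mathcal M_\alpha$ be the space of expressions $t^\alpha\times(\text{polynomial in }\log t)$, with coefficients independent of $t$, taken modulo those which are holomorphic at $t=0$. The map $\partial_t:\mathcal M_\alpha\to\mathcal M_{\alpha-1}$ is injective. Suppose that the function is singular. In one class of exponents modulo $\mathbb Z$, let $\alpha$ be the lowest exponent with a nonzero component $\ell\in\mathcal M_\alpha$. Put $v=\partial_t^{N-1}\ell\ne0$.

\begin{itemize}
\item[{\bf Case 1}:] $a_i(s)\not\equiv b_i(s)$ for some $i$. The lowest term of that equation is $(a_i-b_i)\partial_tv=0$, which is impossible.
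\item[{\bf Case 2}:] $a_i(s)\equiv b_i(s)$ for both $i$. Since $\partial_z=\partial_t+\frac12\partial_s$ and $\partial_w=-\partial_t+\frac12\partial_s$, the lowest terms are
\[
a_i'\,(t\partial_t+N+\nu)v+Na_i\,\partial_sv=0,\qquad i=1,2 .
\]
As $\delta\not\equiv0$, we have $a_1'a_2-a_2'a_1\not\equiv0$. Hence $\partial_sv=0$ and $(t\partial_t+N+\nu)v=0$.
\end{itemize}
The operator $t\partial_t-(\alpha-N+1)$ is nilpotent on $v$, so
\begin{equation}\label{exponent}
\alpha=-1-\nu .
\end{equation}
For $\nu=1$ the same equations give $\ell=c\,t^{-2}$ with a constant $c\ne0$.

Thus a branch of $\lambda$ which is singular on a wall defines a metric of the form (\ref{ah}), up to a constant factor. The Killing tensors of Proposition \ref{P1} continue to this branch, along a path chosen to avoid the zeros of $\lambda$. Their null symbols are global, so they are holomorphic at the wall. Proposition \ref{P2} applies. {\em Every branch of $\lambda$ is therefore single valued near a generic point of a wall. It is either holomorphic there, or it has a double pole and is symmetric under $z\leftrightarrow w$ in the adapted coordinates.}

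\subsection{Rationality}

Choose a finite set $F$ such that all null lines of $Z$ lie in
\[
Z_0=(F\times\mathbb{CP}^1)\cup(\mathbb{CP}^1\times\bar F).
\]
Small loops around the walls fix every branch. Hence the monodromy of $\lambda$ factors through
\[
\pi_1(Q\setminus Z_0)=\pi_1(\mathbb{CP}^1\setminus F)\times\pi_1(\mathbb{CP}^1\setminus\bar F).
\]
Every null line meets the real sphere. The group above is generated by loops which follow the real sphere to a point near $F$, make a small circle in only one of the variables $z$, $w$, and return. These loops stay in the neighbourhood where $\lambda$ is holomorphic. So $\lambda$ is single valued.

Let $f=0$ be the equation of the union of the walls. By Hartogs' theorem $f^2\lambda$ is holomorphic outside $Z_0$. Its Laurent coefficients of negative index along a line of $Z_0$ vanish near the real point of that line, hence identically. So $f^2\lambda$ is holomorphic on $Q$. Writing the symmetry in the original coordinates, we arrive at:

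\begin{prop}\label{P4}
The form $\lambda\,dz\wedge dw$ is rational on $Q$. Its poles are double and lie on walls. If $w=\sigma(z)$ is a local branch of a polar curve, then
\begin{equation}\label{mirror}
\lambda(z,\sigma(v))\,\sigma'(v)=\lambda(v,\sigma(z))\,\sigma'(z).
\end{equation}
\end{prop}

\section{Quantum systems without correction terms}\label{sec:without}

\subsection{The Laplace operator}\label{sec:Laplace}

There are no holomorphic 2-forms on $Q$, so a polar curve $w=\sigma(z)$ exists. We now use the positivity of $\lambda$ on the real sphere.

{\em The map $\sigma$ is a M\"obius transformation.} The right hand side of (\ref{mirror}) is rational in $v$. Continue the identity in $v$ to another branch $\sigma_1$ of the same algebraic function. We find that $\gamma=\sigma_1\circ\sigma^{-1}$ preserves all the 1-forms $\eta_z=\lambda(z,w)\,dw$.

The rational functions of $w$ fixed by $\gamma$ form a field. It contains the ratios $\eta_z/\eta_{z'}$, which are not all constant because the poles move with $z$. By L\"uroth's theorem the field is $\mathbb C(f)$ for a rational function $f$. Then $\eta_z=r_z(f)\,df$ with $r_z$ rational.

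Suppose that $\deg f>1$, so that $f$ has a critical point $w_*$ of local degree $e\ge2$. The order of $\eta_z$ at $w_*$ has the form $e(k+1)-1$ with $k\in\mathbb Z$, and this is not zero. But for $z=\bar w_*$ the form $\eta_z$ is regular and nonzero at $w_*$. Hence $\deg f=1$ and $\gamma$ is the identity. So $\sigma$ is rational. Exchanging the roles of $z$ and $w$ shows that $\sigma^{-1}$ is rational too.

{\em The polar curve is antipodal.} The antiholomorphic map $\tau(z)=\overline{\sigma(z)}$ has no fixed point, because $\lambda$ has no real pole. Choose a fixed point of the M\"obius map $\tau^2$ as $z=0$, and its image under $\tau$ as $z=\infty$. Then $\sigma(z)=\zeta/z$, where $\zeta$ is not a positive number, and (\ref{mirror}) becomes
\[
\lambda(z,w)=\frac{\zeta^2}{z^2w^2}\,\lambda\!\left(\frac\zeta w,\frac\zeta z\right).
\]
At the real point $(\infty,\infty)$ we have $\lambda\sim\lambda_\infty(zw)^{-2}$ with $\lambda_\infty>0$. Letting $z,w\to0$ gives $\zeta^2=\lambda_\infty/\lambda(0,0)>0$. So $\zeta<0$. Thus $\tau$ is an involution without fixed points, and the last identity says that it is an isometry of $g$.

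{\em There is only one polar curve.} The isometries of $g$ form a compact group of conformal maps of the sphere, which is conjugate to a subgroup of $O(3)$. The only involution without fixed points in $O(3)$ is $-1$. So $\tau$ is unique.

After rescaling $z$, the only pole is the double pole on $1+zw=0$. Then $(1+zw)^2\lambda$ is a holomorphic function on $Q$, and
\begin{equation}\label{round}
\lambda=\frac{\rm const}{(1+zw)^2}.
\end{equation}
This is the round metric. Conversely, two components of the angular momentum make the Laplace operators of the round sphere and projective plane superintegrable. Theorem \ref{T1} is proved, and only (\ref{growth}) has been used.

\subsection{Potentials independent of Planck's constant}

Assume the hypotheses of Theorem \ref{T2}. Put $s=\hbar^{-2}$ and $H_s=-\Delta+sV$. Let $\mathcal B_N$ be the space of integrals $A=\sum A_js^j$ of $H_s$ with $\operatorname{ord}A_j\le N-2j$. Divide the given integrals and their monomials by powers of $\hbar$, and separate the parts which are even and odd in $\hbar$. This shows that $\dim\mathcal B_N\ge cN^4$ for large $N$, with $c>0$.

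Fix $E>\max V$. The Laplace operator of the metric $(E-V)g$ is $\tilde\Delta=(E-V)^{-1}\Delta$, and
\[
H_s-sE=-(E-V)(\tilde\Delta+s).
\]
Division with remainder gives, for $A\in\mathcal B_N$,
\[
A=\tilde A+C\,(\tilde\Delta+s),\qquad \tilde A=\sum A_j(-\tilde\Delta)^j,
\]
with $C$ polynomial in $s$. Since $A$ commutes with $H_s-sE$, the operator $(\tilde\Delta+s)A$ is a left multiple of $\tilde\Delta+s$. So is, therefore, $[\tilde\Delta,\tilde A]$. This commutator does not depend on $s$, so it vanishes.

The kernel of $A\mapsto\tilde A$ on $\mathcal B_N$ is $\mathcal B_{N-2}(H_s-sE)$. If (\ref{growth}) failed for $\tilde\Delta$, we would thus have $\dim\mathcal B_N=O(N^3)$. Hence $(E-V)g$ is round for every $E>\max V$.

The conformal factors $\lambda_E=(E-V)\lambda$ satisfy $\lambda_{E-1}+\lambda_{E+1}=2\lambda_E$, and each has exactly one polar curve. These curves must coincide, so the factors are proportional by (\ref{round}). Hence $V$ is constant and $g$ is round. This proves Theorem \ref{T2}.

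\section{Quantum systems with correction terms}\label{sec:with}

We now prove Theorem \ref{T3}. Absorb $\hbar$ into $V$. Let $A_1$, $A_2$ be a primitive pair of order $N$. Multiplying both by $A_2$ if necessary and symmetrizing, we may assume that $N\ge2$ and $A_i^t=\epsilon A_i$, with $\epsilon=(-1)^N$. The eigenvalue equation is $L\psi=0$, where
\[
L=\partial_z\partial_w+\lambda\,(E-V).
\]

\subsection{Equations for the Riemann function}

The Riemann function $R(z,w;z',w')$ is the local holomorphic solution of $LR=0$ which equals $1$ for $z=z'$ and for $w=w'$. It exists, is unique, is symmetric in the two points and is entire in $E$ \cite{Vek}. By uniqueness it does not depend on the conformal coordinate. So it defines an analytic function $R(x,x')$ in a neighbourhood of the diagonal of $M\times M$, at all points of the sphere.

Up to a constant factor, $\mathcal G=R\log|z-z'|^2$ solves $L\mathcal G=\delta_{\rm Dirac}$ in each of the two points, modulo analytic functions. Suppose that $E$ is not an eigenvalue. By elliptic regularity for $L_x+L_{x'}$, the kernel of $(H-E)^{-1}$ is then a constant multiple of $\mathcal G$ plus an analytic function. This kernel is annihilated by $A_x-A^t_{x'}$ for every integral $A$. Taking the coefficient of the logarithm, we get
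\begin{equation}\label{Riem}
L_xR=L_{x'}R=0,\qquad (A_{i,x}-\epsilon A_{i,x'})R=0 .
\end{equation}
By continuity this holds for all $E$. From now on $E$ is the lowest eigenvalue, and $\psi_0>0$ is the ground state.

We need the second coefficient of the integrals. For $A=A_i$ write $A=A_0+BL$, where $A_0$ has no mixed derivatives:
\[
A_0=a\,\partial_z^N+\hat a\,\partial_z^{N-1}+\dots+b\,\partial_w^N+\hat b\,\partial_w^{N-1}+\dots .
\]
The relation $LA=\epsilon A^*L$ gives $LA_0-\epsilon A_0^*L=L(\epsilon B^*-B)L$. The operator $\epsilon B^*-B$ has order at most $N-3$. So the right hand side has order at most $N+1$, and its symbol of that order is divisible by $p^2q^2$. The coefficient of $\partial_z^N\partial_w$ on the left therefore vanishes, that is $a'+\hat a=Na'-\hat a$. Hence
\begin{equation}\label{sub2}
\hat a=\tfrac{N-1}2\,a',\qquad\text{and similarly}\qquad \hat b=\tfrac{N-1}2\,b'.
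\end{equation}

The symbols of the equations (\ref{Riem}) generate the same ideal as $pq$, $p'q'$ and
\[
\Phi_i=a_i(z)p^N+b_i(w)q^N-\epsilon a_i(z')p'^N-\epsilon b_i(w')q'^N .
\]
Let $F\subset M$ be the finite set where $a_1=a_2=0$ or $b_1=b_2=0$. Take $u\in\{p,q\}$ and $v\in\{p',q'\}$. Modulo $pq$ and $p'q'$, the two products $uv\Phi_i$ involve only $u^{N+1}v$ and $uv^{N+1}$. Let $\delta_{uv}$ be the determinant of their coefficients. Then $\delta_{uv}$ times any monomial of degree $2N+1$ containing both $u$ and $v$ lies in the ideal. For $x,x'\notin F$, the pure power $u^{2N+1}$ is expressed through such monomials by one of the products $u^{N+1}\Phi_i$, and likewise for $v$.

It follows that, for $x,x'\notin F$, the derivatives of $R$ of order at most $2N$ satisfy a linear system like (\ref{pfaff}). Its coefficients are sums of terms with the denominators $\delta_{uv}$, each to the first power.

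Because the pair is primitive, $\delta_{pp'}$ and $\delta_{qq'}$ vanish only on the diagonal. The other two determinants vanish, to first order, on $x=\tau x'$ and on $x'=\tau x$. Here $\tau$ is the antiholomorphic M\"obius map defined by $(a_1/a_2)(\tau x)=(b_1/b_2)(x)$.

\begin{itemize}
\item[{\bf Case 1}:] $\tau$ is an involution. Let $\Gamma$ be its graph.
\item[{\bf Case 2}:] $\tau^2$ is not the identity. The complex conjugate pair of integrals gives a second system for $R$, with $\tau^{-1}$ in place of $\tau$. For each choice of $u$, $v$ we may use whichever determinant is nonzero. Add the fixed points of $\tau^2$ to $F$, and let $\Gamma$ be empty.
\end{itemize}
In both cases $R$ continues along all paths in $(M\setminus F)^2$ which avoid the diagonal and $\Gamma$.

\subsection{The Riemann function is single valued}

Fix a generic point $x'$. Join it to the points of $F$ by analytic arcs which meet only at $x'$. In Case 1 choose them so that no arc contains two distinct points $y$, $\tau y$. The shortest arcs of a generic $\tau$-invariant round metric have these properties.

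Let $\gamma$ be the arc ending at $f\in F$, and let $C$ be a small circle around $f$. For $y\in\gamma$ outside $C$, continue $R(\cdot,y)$ from $y$ along $\gamma$ and then around $C$. No singularity is met, and the result depends analytically on $y$.

When $y$ is close to $f$, we stay in the neighbourhood of the diagonal where $R$ was defined. There the function is single valued on $C$ and extends inside $C$ as a solution, so it satisfies Green's representation formula for the disc. Both properties are analytic identities in $y$. They therefore hold for $y=x'$.

The loops just described, together with a small loop around $x'$, generate the fundamental group of the sphere punctured at $F$, $x'$ and, in Case 1, $\tau x'$. Hence $R(\cdot,x')$ is a single valued solution on all of $M$ in Case 2, and on $M\setminus\{\tau x'\}$ in Case 1.

\subsection{The ground state}

In Case 1 the linear system has first order poles on $\Gamma$. By Gronwall's inequality $R$ grows at most like a power of the inverse distance to $x_1=\tau x'$. So $R(\cdot,x')$ extends to a distribution, and $LR$ is supported at $x_1$. Near $\Gamma$ we then have
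\[
R=\sum_{j=0}^{n}\left(f_j(x')\,\partial_{z_1}^j+h_j(x')\,\partial_{w_1}^j\right)\mathcal G(x,x_1)+\text{an analytic function},
\]
with analytic coefficients $f_j$, $h_j$. Mixed derivatives have been removed by means of $L$.

Suppose that $n\ge1$ and $f_n\not\equiv0$. In the complex domain $R$ then has a pole of order $n$ along $z=z_1$, where $z_1$ is a function of $w'$. By (\ref{sub2}), the last two equations of (\ref{Riem}) have the form (\ref{ops}) in the variables $z$ and $w'$, with $\nu=-1$. By (\ref{exponent}) the lowest singular exponent is $0$, a contradiction. The same argument applies to $h_n$. So $n=0$.

Thus $LR(\cdot,x')$ is a multiple of the Dirac mass at $x_1$. Pairing with $\psi_0>0$ shows that the multiple is zero. In both cases $R(\cdot,x')$ is therefore a global solution, hence a multiple of $\psi_0$.

At $x=x'$ the Riemann function has value $1$ and gradient $0$. So $d\psi_0(x')=0$ for generic $x'$, and $\psi_0$ is constant. This means that $V=E$.

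The operators $A_1$, $A_2$ now commute with $\Delta$. Their symbols and $pq/\lambda$ are algebraically independent. Indeed, dividing a homogeneous relation by a power of $pq/\lambda$ and putting $q=0$ would make $a_1/a_2$ constant. By Theorem \ref{T1} the metric is round, and Theorem \ref{T3} is proved.

Combining this with section \ref{sec:example}, we obtain:

\begin{prop}\label{P5}
The classical superintegrable systems (\ref{zoll}) have no quantum counterpart. There is no value of $\hbar$ and no analytic potential $V$ for which $-\hbar^2\Delta+V$ commutes with two differential operators having the principal symbols $p_\phi$ and (\ref{cubic}).
\end{prop}

\section{Discussion}\label{sec:discussion}

The correspondence between classical and quantum superintegrable systems, on which the algebraic method of \cite{Das} rests for quadratic integrals, fails in two dimensions already for cubic integrals. On closed surfaces it fails in a strong form. Of all the analytic superintegrable metrics, whatever the degree of their integrals, only the round ones have a superintegrable Laplace operator. For systems with a primitive pair, no correction of the potential changes this.

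The reason is visible in the complex domain. A classical metric such as (\ref{zoll}) has algebraic branch points. The quantum integrals impose the linear equations (\ref{lin}), and these, together with the classical integrals, allow only double poles which are mirrors of symmetry. A positive metric on the sphere has room for exactly one such mirror.

Several problems remain open:
\begin{itemize}
\item
We expect that Theorem \ref{T3} holds without a primitive pair. In that case the Riemann function may have several singular points for a fixed $x'$, and the argument of section \ref{sec:with} does not make it single valued.
\item
Analyticity was used where the linear systems degenerate on the real sphere. It is natural to ask for the same theorems with smooth data.
\item
Proposition \ref{P2} and the calculation of section \ref{sec:walls} are local. They may help to classify the superintegrable Laplace operators of noncompact surfaces.
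\item
In higher dimensions one may ask whether a closed manifold with a maximally superintegrable Laplace operator must be locally a compact symmetric space of rank one.
\end{itemize}

\end{document}
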